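\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\bmat}{\left[\begin{matrix}}
\newcommand{\emat}{\end{matrix}\right]}
\newcommand{\bsmat}{\left[\begin{smallmatrix}}
\newcommand{\esmat}{\end{smallmatrix}\right]}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CNL}{CNL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
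\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of $R=T$ in weight one]{A short proof of the $R=T$ theorems of Berger and Klosin in weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Klosin identified the ordinary deformation rings of certain reducible residual representations, with determinant fixed to be an odd character of finite order, with weight one specialisations of Hida Hecke algebras. We give a short proof which uses neither $\Lambda$-adic Eisenstein congruences nor the theorems of Mazur--Wiles and Ferrero--Washington. Their place is taken by Stickelberger's theorem and a cusp form given by a closed formula. The same argument proves the companion theorem on split deformations and CM forms.
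\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $\chi$ be an odd Dirichlet character of order prime to $p$ which is non-trivial on a decomposition group $D_p$, and let
$$\rho_0=\bmat 1&*\\0&\ov\chi\emat$$
be a non-split mod $p$ representation of $G_\bfQ$ which splits on $D_p$. In weights $k\geq2$ the modularity of ordinary residually reducible representations is due to Skinner and Wiles \cite{SW97,SW99}. Lifts of $\rho_0$ with determinant $\chi$ belong to weight one, where the relevant forms need not be classical. They were studied by Berger and Klosin \cite{BK22}.

Write $C_F$ for the $p$-part of the class group of the field $F$ cut out by $\chi$. Suppose that the eigenspace $C_F^{\chi^{-1}}$ is non-zero and cyclic and that $C_F^{\chi}=0$. The main theorem of \cite{BK22} says that, under some local hypotheses, the ordinary deformation ring $R$ of $\rho_0$ with determinant $\chi$ is a Hecke algebra $T$ obtained by specialising Hida's algebra to weight one. A second theorem, for quadratic $\chi$, matches the deformations split at $p$ with classical CM forms. In this article we give a short proof of both (Theorems \ref{main} and \ref{CM}).

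The proof in \cite{BK22} compares $R/I$ with $T/J$, where $I$ is the ideal of reducibility and $J$ is the Eisenstein ideal. The lower bound for $T/J$ rests on Wiles' theorem on $\Lambda$-adic Eisenstein congruences \cite[Theorem 4.1]{Wil90} and on the vanishing of the $\mu$-invariant \cite{FW79}. It is matched with the upper bound for $R/I$ by the class number formula of Mazur and Wiles \cite{MW84}. We use none of these three results. Instead we show that, if $M$ is the conductor of $\chi$ and $k$ is large and odd, then
$$\mE_k(z)-\frac{L(1-k,\chi)}{2}\,\mE^*_{k-12(M-2)}(z)\,\frac{\Delta(z)^{M-1}}{\Delta(Mz)}$$
is a cusp form, where $\mE_k$ and $\mE_k^*$ are the two standard Eisenstein series of character $\chi$. Taking $k$ close to $1$ $p$-adically gives the Eisenstein congruence, and Stickelberger's theorem shows that it is deep enough.

The Galois side also becomes shorter. In \cite{BK22} the map $R\to T$ is assembled one eigenform at a time. This requires a limiting argument for irreducibility in weight one and an embedding of $T$ into a product of fields, while the principality of $I$ comes from a study of semi-local units. We instead diagonalise one element of $D_p$ and apply Nakayama's lemma to the off-diagonal entries, using two lemmas on cocycles proved in section \ref{selmer}. The upper right entry yields the map $R\to T$ (Proposition \ref{lattice}). The lower left entry yields an element $x$ which generates $I$ as an ideal and $R$ as a topological algebra (Propositions \ref{reducible} and \ref{principal}). Injectivity then follows by comparing the constant terms of two power series (Proposition \ref{criterion}). Besides Stickelberger's theorem we quote only class field theory, local Galois cohomology, the Kummer congruences, standard facts on Eisenstein and theta series, and the basic results of Hida theory listed in Theorem \ref{hida}.

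Our statement is somewhat stronger than the one in the March 2022 version of \cite{BK22}, to which all our comparisons refer. The three alternative conditions at $p$ made there are replaced by a single weaker one, and Hida families are allowed to cross in weight one. As we recall it, the published version, which we were not able to consult, already removes the non-crossing hypothesis from the isomorphism, so we claim no priority for that point.

Several of the ideas are not ours. The plan of combining a principal ideal of reducibility with an Eisenstein congruence is that of Berger and Klosin \cite{BK11,BK13,BK22}, and the algebra in Proposition \ref{criterion} is a one-variable form of their criterion \cite[Theorem 6.9]{BK11}. Related arguments appear earlier in work of Calegari and Emerton \cite{CE05} and Calegari \cite{Cal06}. Extracting cocycles from matrix entries goes back to Ribet \cite{Rib76}, Mazur and Wiles \cite{MW84} and Wiles \cite{Wil90}. It was used to link class groups with the structure of Hecke algebras by Harder and Pink \cite{HP92} and Kurihara \cite{Kur93}, and was made systematic by Bella\"iche and Chenevier \cite{BC09}. We express ordinarity as the vanishing of a matrix entry, as do Wake and Wang-Erickson \cite{WWE17}, who prove a $\Lambda$-adic $R=T$ theorem for pseudodeformations by means of Iwasawa theory and the numerical criterion. Correcting an Eisenstein series by a form with constant term $1$ is also a device from \cite{Rib76}. Quotients of $\Delta$-functions are classical, but we know no reference for the particular correction above. Finally, the case where $\chi$ is trivial on $D_p$, which is excluded here, has recently been studied by Maksoud \cite{Mak26}.

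\section{Selmer groups}\label{selmer}

Throughout, $p$ is odd and $E/\bfQ_p$ is a finite extension with integers $\Oo$, uniformizer $\varpi$ and residue field $\bfF$. We regard $\ov\bfQ_p$ as a subfield of $\bfC$. Let $\Sigma\ni p$ be a finite set of primes and let $G=G_\Sigma$ be the largest quotient of $G_\bfQ$ unramified outside $\Sigma\cup\{\infty\}$, with decomposition and inertia groups $D_\ell\supset I_\ell$. Dirichlet characters are viewed as Galois characters by means of arithmetic Frobenius elements. The cyclotomic and Teichm\"uller characters are denoted by $\epsilon$ and $\omega$. We often use that two distinct roots of unity of order prime to $p$ in $\Oo$ differ by a unit.

Let $\CNL(\Oo)$ be the category of complete Noetherian local $\Oo$-algebras $(A,\fm_A)$ with residue field $\bfF$. A finitely generated module $V$ over such a ring carries its $\fm_A$-adic topology. It is a pro-$p$ group, and its submodules are closed and have the induced topology.

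Let $\psi:G\to\Oo^\times$ be a character of finite order prime to $p$ such that
\begin{equation}\label{local}
\psi|_{D_p}\neq1,\qquad \psi|_{D_\ell}\neq\omega|_{D_\ell}\quad\text{for all }\ell\in\Sigma-\{p\}.
\end{equation}
Put $H=\ker\psi$, let $F$ be its fixed field and set $C_F=\Cl(F)\otimes_\bfZ\Oo$. The $\psi$-eigenspace $C_F^\psi$ is a direct summand of $C_F$. Class field theory gives a surjection $H\to\Cl(F)$, and we write $[h]_\psi$ for the image of $h\in H$ in $C_F^\psi$. These elements span $C_F^\psi$.

A \emph{$\psi$-cocycle} is a continuous map $\kappa:G\to V$ satisfying $\kappa(gh)=\kappa(g)+\psi(g)\kappa(h)$. We state the two facts we need about Selmer groups directly in terms of cocycles.

\begin{lemma}\label{strict}
Let $\kappa:G\to V$ be a $\psi$-cocycle vanishing on $D_p$. There is an $\Oo$-linear map $\lambda:C_F^\psi\to V$ with $\kappa(h)=\lambda([h]_\psi)$ for all $h\in H$, and $\kappa(G)\subset\lambda(C_F^\psi)$.
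\end{lemma}

\begin{proof}
The restriction of $\kappa$ to $H$ is a homomorphism, and $\kappa(ghg^{-1})=\psi(g)\kappa(h)$ for $g\in G$, $h\in H$. Let $\ell\in\Sigma-\{p\}$. The group $D_\ell$ acts on the maximal pro-$p$ quotient of $I_\ell\cap H$ through $\epsilon$, so $(\psi(g)-\epsilon(g))\kappa(h)=0$ for $g\in D_\ell$ and $h\in I_\ell\cap H$. By \eqref{local} the first factor is a unit for some $g$. Thus $\kappa$ kills $I_\ell\cap H$. It also kills $I_p\cap H$, and hence all $G$-conjugates of these groups. As $p$ is odd, $\kappa|_H$ factors through $\Cl(F)$, and its equivariance gives $\lambda$.

Modulo $\lambda(C_F^\psi)$ the map $\kappa$ factors through the abelian group $G/H$. Take $\sigma\in D_p$ with $\psi(\sigma)\neq1$. Then $\kappa(g)=\kappa(g\sigma)\equiv\kappa(\sigma g)=\psi(\sigma)\kappa(g)$, so $\kappa(g)\equiv0$.
\end{proof}

\begin{lemma}\label{relaxed}
Suppose that $C_F^\psi=0$ and $\psi|_{D_p}\neq\omega|_{D_p}$. Let $\sigma\in D_p$ satisfy $\psi(\sigma)\neq1$. There is $\tau\in D_p$ such that every $\psi$-cocycle $G\to\bfF$ vanishing at $\sigma$ and $\tau$ is zero.
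\end{lemma}

\begin{proof}
Write $h^i(\eta)=\dim_\bfF H^i(\bfQ_p,\bfF(\eta))$. Local duality and the local Euler characteristic formula \cite[7.2.6, 7.3.1]{NSW} give
$$h^1(\psi)=1+h^0(\psi)+h^0(\omega\psi^{-1})=1.$$
A coboundary vanishing at $\sigma$ is zero. So the $\psi$-cocycles $D_p\to\bfF$ vanishing at $\sigma$ form a space of dimension at most one, on which evaluation at a suitable $\tau\in D_p$ is injective. A $\psi$-cocycle $G\to\bfF$ vanishing at $\sigma$ and $\tau$ therefore vanishes on $D_p$, and is zero by Lemma \ref{strict}.
\end{proof}

\section{Deformation theory}

\subsection{Assumptions}\label{assumptions}
Our standing assumptions are those of \cite[section 3.1]{BK22}. Let $\chi$ be a primitive odd $\Oo$-valued Dirichlet character of order prime to $p$. Its conductor $M$ equals $N$ or $Np$ with $p\nmid N$, and we write $\tilde\chi=\tilde\chi_N\tilde\chi_p$ for the character modulo $Np$ that it induces. Let $\Sigma$ contain the primes dividing $Np$. From now on $H=\ker\chi$ and $F$ is its fixed field. We assume that $\chi|_{D_p}\neq1$ and that
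\begin{enumerate}
\item $C_F^{\chi^{-1}}\cong\Oo/\varpi^n$ for some $n\geq1$;
\item $\chi(\ell)\ell\not\equiv1\pmod\varpi$ for all $\ell\in\Sigma$ with $\ell\nmid Np$;
\item $\chi(\ell)\not\equiv\ell\pmod\varpi$ for all $\ell\in\Sigma$ with $\ell\nmid Np$.
\end{enumerate}
Since $\chi$ is ramified at every $\ell\mid N$, both $\chi$ and $\chi^{-1}$ satisfy \eqref{local}.

\begin{lemma}\label{stickelberger}
We have $\chi\neq\omega^{\pm1}$ and $L(0,\chi)\in\varpi^n\Oo$.
\end{lemma}

\begin{proof}
The $\omega^{\pm1}$-eigenspaces of the $p$-class group of $\bfQ(\mu_p)$ vanish, by standard consequences of Stickelberger's theorem (\cite[Proposition 6.16 and Theorem 6.17]{Was97}, with $B_2=1/6$). So (1) gives $\chi\neq\omega^{\pm1}$, and there is an integer $r$ prime to $Np$ for which $r-\chi^{-1}(r)$ is a unit. For $j$ prime to $M$ let $\sigma_j\in\Gal(F/\bfQ)$ be induced by $\zeta_M\mapsto\zeta_M^j$. Stickelberger's theorem \cite[Lemma 6.9 and Theorem 6.10]{Was97} says that
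$$(r-\sigma_r)\sum_{0<j<M,\ (j,M)=1}\frac jM\,\sigma_j^{-1}$$
has integer coefficients and annihilates $\Cl(F)$. On $C_F^{\chi^{-1}}$ it acts as the scalar $-(r-\chi^{-1}(r))L(0,\chi)$.
\end{proof}

\subsection{The residual representation}\label{residual}
We fix two elements of $G$. Let $\sigma\in D_p$ satisfy $\chi(\sigma)\neq1$. Replacing $\sigma$ by its prime-to-$p$ component in the procyclic group it generates, we arrange that every continuous homomorphism from $D_p$ to a pro-$p$ group kills $\sigma$. Let $\gamma\in H$ be such that $[\gamma]_{\chi^{-1}}$ generates $C_F^{\chi^{-1}}$. By Lemma \ref{strict}, every $\chi^{-1}$-cocycle $\kappa$ vanishing on $D_p$ satisfies
\begin{equation}\label{gamma}
\kappa(G)\subset\Oo\kappa(\gamma),\qquad\varpi^n\kappa(\gamma)=0.
\end{equation}

\begin{definition}
A representation $\rho=\bsmat a&b\\c&d\esmat$ of $G$ over an $\Oo$-algebra is \emph{adapted} if $\rho(\sigma)=\diag(1,\chi(\sigma))$ and $b(D_p)=0$.
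\end{definition}

\begin{rem}\label{adapt}
Suppose that $\rho|_{D_p}=\bsmat\psi_1&*\\0&\psi_2\esmat$ in a basis $v_1,v_2$, with $\psi_1(\sigma)=\chi(\sigma)$ and $\psi_2(\sigma)=1$. As $1-\chi(\sigma)$ is a unit, $\sigma$ fixes a unique vector of the form $v_2+sv_1$. In the basis $v_2+sv_1,v_1$ the representation is adapted and $a|_{D_p}=\psi_2$. If $*=0$, then also $c(D_p)=0$. These properties are preserved by diagonal conjugation.
\end{rem}

For adapted $\rho$ put $t=\tr\rho-1-\chi$. Matrix multiplication gives
\begin{equation}\label{traces}
\begin{gathered}
a(g)=1+\frac{t(\sigma g)-\chi(\sigma)t(g)}{1-\chi(\sigma)},\qquad
d(g)=\chi(g)+\frac{t(g)-t(\sigma g)}{1-\chi(\sigma)},\\
b(\gamma)c(g)=a(\gamma g)-a(\gamma)a(g).
\end{gathered}
\end{equation}

Let $\rho_0=\bsmat1&b_0\\0&\ov\chi\esmat:G\to\GL_2(\bfF)$ be continuous and non-split, but split on $D_p$. After a unipotent conjugation $\rho_0(\sigma)$ is diagonal. Both of its eigenlines are $D_p$-stable, so $\rho_0$ is adapted. The $\chi^{-1}$-cocycle $b_0/\ov\chi$ is non-zero, so $b_0(\gamma)\neq0$ by \eqref{gamma}. We rescale the basis so that $b_0(\gamma)=1$.

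Let $A\in\CNL(\Oo)$ be a subring of a ring $K$. We call a representation over $K$ \emph{continuous} if its entries are continuous maps into a finitely generated $A$-submodule of $K$. This does not depend on the basis.

\begin{prop}\label{lattice}
Let $A\in\CNL(\Oo)$ be a subring of a finite product of fields $K$. Let $\rho:G\to\GL_2(K)$ be continuous, adapted and irreducible over each factor of $K$, with $t(G)\subset\fm_A$. Then a diagonal conjugate of $\rho$ takes values in $\GL_2(A)$ and reduces to $\rho_0$. If $\rho|_{I_\ell}\cong1\oplus\chi$ over $K$, then the same holds for this conjugate over $A$.
\end{prop}

\begin{proof}
By \eqref{traces}, $a$ and $d$ take values in $A$ and reduce to $1$ and $\ov\chi$. Let $B$ be the finitely generated $A$-module spanned by $b(G)$. Since $b(gh)=a(g)b(h)+b(g)d(h)$, the map $b/\chi:G\to B/\fm_AB$ is a $\chi^{-1}$-cocycle vanishing on $D_p$. By \eqref{gamma} and Nakayama's lemma, $B=Ab(\gamma)$. Irreducibility forces $b(\gamma)\in K^\times$, so after a diagonal conjugation $b(\gamma)=1$ and $B=A$. Now \eqref{traces} gives $c(G)\subset\fm_A$. The reduction of $\rho$ is thus $\bsmat1&\ov b\\0&\ov\chi\esmat$, and \eqref{gamma} applied to $(\ov b-b_0)/\ov\chi$ gives $\ov b=b_0$.

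In the last assertion $\rho|_{I_\ell}$ factors through the cyclic group $\chi(I_\ell)$. If this group has a generator $\zeta\neq1$, the corresponding matrix has characteristic polynomial $(X-1)(X-\zeta)$. It is diagonalisable over $A$ because $1-\zeta$ is a unit.
\end{proof}

\subsection{The deformation problems}
As in \cite{BK22}, a deformation $\rho:G\to\GL_2(A)$ of $\rho_0$ to $A\in\CNL(\Oo)$ is called \emph{ordinary} if
\begin{itemize}
\item[(i)] $\det\rho=\chi$;
\item[(ii)] $\rho|_{D_p}\cong\bsmat\psi_1&*\\0&\psi_2\esmat$, where $\psi_2$ is unramified and $\psi_2\equiv1\pmod{\fm_A}$;
\item[(iii)] $\rho|_{I_\ell}\cong1\oplus\chi$ for each $\ell\in\Sigma$ with $\ell\equiv1\pmod p$.
\end{itemize}
It is called \emph{split} if moreover one can take $*=0$ in (ii). Since $\rho_0$ has scalar centraliser, conjugate lifts of $\rho_0$ define the same deformation. Let $R$ and $R^{\rm split}$ be the universal rings of the two problems.

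For the rest of this section $\mR$ denotes either ring, and $\rho^{\rm univ}=\bsmat a&b\\c&d\esmat$ is its universal deformation. In (ii) we have $\psi_2(\sigma)=1$ by the choice of $\sigma$, and so $\psi_1(\sigma)=\chi(\sigma)$. We may therefore use the basis of Remark \ref{adapt}. The reduction of $\rho^{\rm univ}$ is then an adapted, hence diagonal, conjugate of $\rho_0$. After rescaling we have $b(\gamma)=1$ and the reduction equals $\rho_0$. Let $I\subset\fm_\mR$ be the ideal generated by $c(G)$; this is the ideal of reducibility.

\subsection{Reducible deformations}

\begin{prop}\label{reducible}
We have $\varpi^n\in I$ and $\fm_\mR=\varpi\mR+I$.
\end{prop}

\begin{proof}
Modulo $I$ the entry $a$ is a character with pro-$p$ image. It is unramified at $p$ because $a|_{D_p}=\psi_2$, and at the primes $\ell\equiv1\pmod p$ by (iii). It is unramified at every other $\ell$ because $\bfZ_\ell^\times$ then has no quotient of order $p$. Hence $a\equiv1$ and $d\equiv\chi$ modulo $I$. So $b/\chi:G\to\mR/I$ is a $\chi^{-1}$-cocycle which vanishes on $D_p$ and sends $\gamma$ to $1$. By \eqref{gamma} we have $\varpi^n\in I$, and all entries of $\rho^{\rm univ}\bmod I$ lie in the image of $\Oo$.

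Consequently any $\Oo$-algebra map $\mR/I\to\bfF[X]/X^2$ carries $\rho^{\rm univ}$ to $\rho_0$ itself, so by universality it has image $\bfF$. This means that $\fm_\mR=\fm_\mR^2+\varpi\mR+I$, and Nakayama's lemma finishes the proof.
\end{proof}

\subsection{Principality and an isomorphism criterion}
We now suppose that we are in one of two cases:
\begin{itemize}
\item[(O)] $\mR=R$, $C_F^\chi=0$ and $\chi|_{D_p}\neq\omega|_{D_p}$;
\item[(S)] $\mR=R^{\rm split}$ and $\chi$ is quadratic.
\end{itemize}
In case (O) let $\tau$ be given by Lemma \ref{relaxed} for $\psi=\chi$. In case (S) let $\tau=\gamma$. Put $x=c(\tau)$.

\begin{prop}\label{principal}
We have $I=x\mR$.
\end{prop}

\begin{proof}
Otherwise there is a non-zero $\mR$-linear map $\mu:I\to\bfF$ with $\mu(x)=0$. Since $c(gh)=c(g)a(h)+d(g)c(h)$, the map $\mu\circ c$ is a non-zero $\chi$-cocycle, and it vanishes at $\sigma$ and $\tau$. In case (O) this contradicts Lemma \ref{relaxed}. In case (S) it vanishes on $D_p$ and at $\gamma$, which contradicts \eqref{gamma} because $\chi=\chi^{-1}$.
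\end{proof}

\begin{prop}\label{criterion}
Let $A\in\CNL(\Oo)$ be finite and free over $\Oo$, and let $\Phi:\mR\to A$ classify a deformation $\rho$. Suppose that there is an $\Oo$-algebra map $\pi:A\to\Oo/\varpi^n$ with $\pi\circ\tr\rho=1+\chi$. Then $\Phi$ is an isomorphism onto the $\Oo$-subalgebra $A'$ generated by the $\tr\rho(\Frob_\ell)$ with $\ell\notin\Sigma$.
\end{prop}

\begin{proof}
By Propositions \ref{reducible} and \ref{principal}, the map $\Oo[[X]]\to\mR$ sending $X$ to $x$ is surjective, and its kernel contains a series $P$ with $P(0)=\varpi^n$. By \eqref{traces}, $x$ is a polynomial over $\Oo$, without constant term, in the values of $\tr\rho^{\rm univ}-1-\chi$. The algebra $A'$ is closed, so by Chebotarev's theorem it contains all values of $\tr\rho$. It follows that $\Phi(\mR)=A'$ and that $\pi(\Phi(x))=0$.

Let $\fa$ be the kernel of the composite $\Oo[[X]]\to\mR\to A$. As $A$ has no $\varpi$-torsion, $\fa/\varpi\fa$ is an ideal of the principal ideal domain $\bfF[[X]]$. By Nakayama's lemma $\fa$ is generated by one series $Q$, and $\pi(\Phi(x))=0$ gives $Q(0)\in\varpi^n\Oo$. Write $P=QU$. Then $\varpi^n=Q(0)U(0)$, so $U$ is a unit. Hence $\fa=(P)$ maps to zero in $\mR$, and $\Phi$ is injective.
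\end{proof}

\section{$R=T$ theorem in the ordinary case}

\subsection{The Hecke algebra and its specialisations}
Put $\Lambda=\Oo[[T]]$, and for $k\geq1$ let $\fp_k\subset\Lambda$ be the ideal generated by $1+T-(1+p)^{k-2}$. Let $\bfT$ be the Hecke algebra of ordinary $\Lambda$-adic cusp forms of tame level $N$ and character $\tilde\chi\omega^{-1}$, normalised as in \cite{BK22} so that $\fp_k$ corresponds to weight $k$. It is generated over $\Lambda$ by the operators $T_\ell$ for all primes $\ell$, where $T_\ell$ means $U_\ell$ if $\ell\mid Np$. Set $\bfT_k=\bfT/\fp_k\bfT$.

The following standard facts are also the starting point of \cite{BK22}. See \cite{Hid86a,Hid86b}, \cite[sections 1 and 2]{Wil88}, \cite[Chapter 7]{Hid93} and, for the primes dividing $N$, \cite{Car86}. Part (b) uses that $\tilde\chi_N$ is primitive.

\begin{thm}[Hida, Wiles, Carayol]\label{hida}\leavevmode
\begin{itemize}
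\item[(a)] The algebra $\bfT$ is finite and free over $\Lambda$. For $k\geq2$ the algebra $\bfT_k$ acts, by the usual Hecke operators, on the ordinary part of $S_k(Np,\tilde\chi\omega^{1-k},\Oo)$.
\item[(b)] The ring $\bfT\otimes_\Lambda\Frac\Lambda$ is a finite product of fields. Over it there is a continuous two-dimensional representation $\rho_\bfT$ of $G$, irreducible over each factor and unramified at all $\ell\nmid Np$, with $\tr\rho_\bfT(\Frob_\ell)=T_\ell$ for these $\ell$. Its determinant is $\Lambda$-valued and congruent to $\chi$ modulo $\fp_1$. For $\ell\mid Np$ one has
$$\rho_\bfT|_{D_\ell}\cong\bmat\psi_{1,\ell}&*\\0&\psi_{2,\ell}\emat$$
with $\psi_{2,\ell}$ unramified and $\psi_{2,\ell}(\Frob_\ell)=T_\ell$. If $\ell\mid N$, then $*=0$ and $\psi_{1,\ell}|_{I_\ell}=\chi|_{I_\ell}$.
\end{itemize}
\end{thm}

\subsection{Eisenstein congruences}
For odd $k\geq3$ the series
\begin{align*}
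\mE_k&=\frac{L(1-k,\chi)}2+\sum_{m\geq1}\sum_{d\mid m}\chi(d)d^{k-1}q^m,\\
\mE_k^*&=\sum_{m\geq1}\sum_{d\mid m}\chi(m/d)d^{k-1}q^m
\end{align*}
are modular forms of weight $k$ and character $\chi$ on $\Gamma_0(M)$, and $\mE_k(z)$ is a constant multiple of $\sum_{(u,v)\neq(0,0)}\chi^{-1}(v)(Muz+v)^{-k}$; see \cite[Theorem 4.5.1]{DS05}. Let $\Delta=q\prod_{m\geq1}(1-q^m)^{24}$.

\begin{lemma}\label{cuspform}
For odd $k\geq12(M-2)+3$ put
$$\mG_k(z)=\mE^*_{k-12(M-2)}(z)\,\frac{\Delta(z)^{M-1}}{\Delta(Mz)},\qquad f_k=\mE_k-\frac{L(1-k,\chi)}2\,\mG_k.$$
Then $\mG_k\in1+q\Oo[[q]]$, and $f_k$ is a cusp form of weight $k$ and character $\chi$ on $\Gamma_0(M)$.
\end{lemma}

\begin{proof}
The two factors of $\mG_k$ lie in $q(1+q\Oo[[q]])$ and $q^{-1}(1+q\bfZ[[q]])$, which gives the first claim. As $\Delta$ has no zeros on the upper half plane, $\mG_k$ is holomorphic there, and it transforms under $\Gamma_0(M)$ with weight $k$ and character $\chi$. By construction $f_k$ vanishes at $\infty$. The cusps not $\Gamma_0(M)$-equivalent to $\infty$ are the fractions $r/s$ in lowest terms with $M\nmid s$. We show that $\mE_k$ and $\mG_k$ both vanish at these.

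Only the terms with $(Mu,v)=j(s,-r)$, $j\in\bfZ$, contribute to the value of $\mE_k$ at $r/s$. For such a term $\chi^{-1}(v)\neq0$ would force $(j,M)=1$ and hence $M\mid s$. So this value is zero.

Let $\alpha\in\SL_2(\bfZ)$ have first column $(r,s)$, and put $m=(M,s)\leq M/2$. Then $\bsmat M&0\\0&1\esmat\alpha\in\SL_2(\bfZ)\bsmat m&*\\0&M/m\esmat$. So the expansion of $\Delta(Mz)|\alpha$ begins with a non-zero multiple of $q^{m^2/M}$, while that of $\Delta^{M-1}|\alpha$ begins with $q^{M-1}$. Since $m^2/M\leq M/4<M-1$, the form $\mG_k$ vanishes at $r/s$.
\end{proof}

\begin{prop}\label{eisenstein}
There is an $\Oo$-algebra map $\pi:\bfT_1\to\Oo/\varpi^n$ with $\pi(T_\ell)=1+\tilde\chi(\ell)$ for all primes $\ell$.
\end{prop}

\begin{proof}
Let $k=1+(p-1)p^j$. The Kummer congruences \cite[Theorem 5.11]{Was97} show that $L(1-k,\chi)$ tends $p$-adically to $(1-\chi(p))L(0,\chi)$ as $j\to\infty$. By Lemma \ref{stickelberger} we can fix $j$ so large that Lemma \ref{cuspform} applies and that $L(1-k,\chi)$ and $p^j$ lie in $\varpi^n\Oo$. Then $\bfT_k/\varpi^n=\bfT_1/\varpi^n$, and $\chi(d)d^{k-1}\equiv\tilde\chi(d)\pmod{\varpi^n}$ for all $d\geq1$. Hence $f_k\in S_k(Np,\tilde\chi,\Oo)$ and
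$$f_k\equiv\sum_{m\geq1}\beta_mq^m\pmod{\varpi^n},\qquad\beta_m=\sum_{d\mid m}\tilde\chi(d).$$
We have $\beta_{m\ell}+\tilde\chi(\ell)\beta_{m/\ell}=(1+\tilde\chi(\ell))\beta_m$, where $\beta_{m/\ell}=0$ if $\ell\nmid m$. Thus $T_\ell f_k\equiv(1+\tilde\chi(\ell))f_k$ at level $Np$, for every prime $\ell$. In particular $T_pf_k\equiv f_k$, so the ordinary projection $\lim_iT_p^{i!}f_k$ is congruent to $f_k$. As $\beta_1=1$, its reduction spans a free $\Oo/\varpi^n$-module of rank one. The action of $\bfT_k/\varpi^n$ on this module defines $\pi$.
\end{proof}

Let $\fm\subset\bfT_1$ be the kernel of $\pi\bmod\varpi$, which is the Eisenstein maximal ideal, and let $\fM$ be its preimage in $\bfT$. The localisation $\bfT_\fM\in\CNL(\Oo)$ is a direct factor of $\bfT$. So $\bfT_{1,\fm}=\bfT_\fM/\fp_1\bfT_\fM$ is finite and free over $\Oo$, and $\pi$ factors through it.

\subsection{Galois representations in weight one}

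\begin{prop}\label{rho1}
There is an ordinary deformation $\rho_1:G\to\GL_2(\bfT_{1,\fm})$ of $\rho_0$ with $\tr\rho_1(\Frob_\ell)=T_\ell$ for all $\ell\nmid Np$. The values of $\tr\rho_1$ generate $\bfT_{1,\fm}$ over $\Oo$.
\end{prop}

\begin{proof}
Put $A=\bfT_\fM$ and $K=A\otimes_\Lambda\Frac\Lambda$, and let $\rho$ be the projection of $\rho_\bfT$ to $\GL_2(K)$. By Chebotarev's theorem $\tr\rho-1-\chi$ takes values in $\fm_A$. The characters $\psi_{2,p}$ and $\chi^{-1}\det\rho$ take values in the pro-$p$ group $1+\fm_A$, so $\psi_{2,p}(\sigma)=1$ and $\psi_{1,p}(\sigma)=\chi(\sigma)$. By Remark \ref{adapt} and Proposition \ref{lattice} we may assume that $\rho$ is an adapted lift of $\rho_0$ to $A$, with $a|_{D_p}=\psi_{2,p}$ and with $\rho|_{I_\ell}\cong1\oplus\chi$ for all $\ell\neq p$. Its reduction $\rho_1$ modulo $\fp_1$ satisfies (i)--(iii).

It remains to express $T_\ell$ through traces when $\ell\mid Np$. There is $s\in D_\ell$ with $\psi_{2,\ell}(s)=1$ and $\psi_{1,\ell}(s)=\chi(s)\neq1$: take $s=\sigma$ if $\ell=p$, and a suitable $s\in I_\ell$ otherwise. For a Frobenius element $\phi\in D_\ell$ we get $(1-\chi(s))T_\ell=\tr\rho(s\phi)-\chi(s)\tr\rho(\phi)$.
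\end{proof}

\subsection{The main result}
Following \cite{BK22}, let $\bfT^\Sigma\subset\bfT_{1,\fm}$ be the $\Oo$-subalgebra generated by $T_p$ and the $T_\ell$ with $\ell\notin\Sigma$.

\begin{thm}\label{main}
Keep the assumptions of section \ref{assumptions}, and suppose that $C_F^\chi=0$ and $\chi|_{D_p}\neq\omega|_{D_p}$. Then $\bfT^\Sigma=\bfT_{1,\fm}$, and there is an isomorphism of $\Oo$-algebras
$$\Phi:R\xrightarrow{\ \sim\ }\bfT^\Sigma,\qquad\tr\rho^{\rm univ}(\Frob_\ell)\mapsto T_\ell\quad(\ell\notin\Sigma).$$
\end{thm}

\begin{proof}
Let $\Phi:R\to\bfT_{1,\fm}$ classify $\rho_1$. By Proposition \ref{eisenstein} and Chebotarev's theorem, $\pi\circ\tr\rho_1=1+\chi$. Proposition \ref{criterion}, in case (O), shows that $\Phi$ is injective with image inside $\bfT^\Sigma$. The image contains all values of $\tr\rho_1$, so it is all of $\bfT_{1,\fm}$ by Proposition \ref{rho1}.
\end{proof}

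\begin{rem}
Theorem \ref{main} contains the main theorem of \cite{BK22}. In place of $\chi|_{D_p}\neq\omega|_{D_p}$, that theorem assumes one of the following: the ramification index $e$ of $p$ in $F$ is less than $p-1$; or $\chi$ is a power of $\omega$; or $\tilde\chi_N(p)\neq1$. If $\chi|_{D_p}=\omega|_{D_p}$, all three fail. Indeed, then $\tilde\chi_p=\omega$, $e=p-1$ and $\tilde\chi_N(p)=1$, and $\chi$ can be a power of $\omega$ only if $\chi=\omega$, which Lemma \ref{stickelberger} excludes. The map $\Phi$ is the one of \cite{BK22}, where the non-crossing hypothesis is used to identify $T_\ell$ with the tuple of its eigenvalues.
\end{rem}

Irreducibility in weight one, which is a step of the proof in \cite{BK22}, now follows from the theorem.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, the specialisation of $\rho_1$ along any $\Oo$-algebra map $\bfT_{1,\fm}\to\ov\bfQ_p$ is irreducible.
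\end{cor}

\begin{proof}
In $R$ we have $b(\gamma)=1$, and $c(\tau)$ divides $\varpi^n$. Both remain non-zero in $\ov\bfQ_p$, so neither eigenline of $\sigma$ is $G$-stable.
\end{proof}

\section{$R=T$ theorem in the split case}

Let $F$ be imaginary quadratic of discriminant $-N$, with character $\chi$, and let $p$ be inert in $F$. Complex conjugation inverts $\Cl(F)$, so $C_F=C_F^{\chi^{-1}}$. Assumption (1) thus says that the $p$-part of $\Cl(F)$ is cyclic of order $p^r>1$, where $p^r\Oo=\varpi^n\Oo$. The image of $\gamma$ generates this $p$-part.

The weight one newforms of level $N$ and character $\chi$ with CM by $F$ are the theta series $f_\varphi$, where $\varphi$ runs through the characters of $\Cl(F)$ with $\varphi^2\neq1$, taken up to inversion \cite[section 7.3]{Ser77}. The representation attached to $f_\varphi$ is $\ind_H^G\varphi$. It is irreducible with determinant $\chi$, and its trace is $\varphi+\varphi^{-1}$ on $H$ and $0$ outside $H$.

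As in \cite{BK22}, suppose that $\Oo$ contains the coefficients of these forms. Let $\bfT_1^{\rm class}\subset\prod_{f_\varphi}\Oo$ be the $\Oo$-algebra generated by the tuples $T_\ell=(a_\ell(f_\varphi))$ with $\ell\notin\Sigma$. In this section $\fm$ is its ideal generated by $\varpi$ and the $T_\ell-1-\chi(\ell)$.

\begin{thm}\label{CM}
Under the assumptions of section \ref{assumptions} there is an isomorphism of $\Oo$-algebras $R^{\rm split}\xrightarrow{\sim}(\bfT_1^{\rm class})_\fm$ sending $\tr\rho^{\rm univ}(\Frob_\ell)$ to $T_\ell$ for all $\ell\notin\Sigma$.
\end{thm}

\begin{proof}
The form $f_\varphi$ belongs to $\fm$ exactly when $\varphi+\varphi^{-1}\equiv2\pmod\varpi$, that is, when $\varphi$ has $p$-power order. Through $\zeta=\varphi(\gamma)$ these forms correspond to the pairs $\{\zeta,\zeta^{-1}\}$ with $1\neq\zeta\in\mu_{p^r}$. Let $\rho$ be the product of their representations, over $K=\prod E(\mu_{p^r})$. By Chebotarev's theorem $A=(\bfT_1^{\rm class})_\fm$ is the $\Oo$-subalgebra of $K$ generated by the values of $\tr\rho$.

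On $H$ these values are the tuples $(\zeta^i+\zeta^{-i})_\zeta=Q_i(y)$. Here $y=(\zeta+\zeta^{-1})_\zeta$, and $Q_i\in\bfZ[Y]$ is defined by $Q_i(Z+Z^{-1})=Z^i+Z^{-i}$. Hence
$$A=\Oo[y]\cong\Oo[Y]\Big/\prod_{\{\zeta,\zeta^{-1}\}}(Y-\zeta-\zeta^{-1}).$$
At $Y=2$ the product equals $\prod_{\zeta\neq1}(1-\zeta)=p^r$. So $y\mapsto2$ defines a map $\pi:A\to\Oo/\varpi^n$, and $\pi\circ\tr\rho=1+\chi$ because $Q_i(2)=2$. In particular $\tr\rho-1-\chi$ takes values in $\fm_A$.

The representation $\rho$ is trivial on each $I_\ell\cap H$. It is also trivial on $D_p\cap H$, since the prime of $F$ above $p$ is principal. So its restrictions to $I_\ell$ and $D_p$ factor through $\chi$, and comparing traces shows that they are isomorphic to $1\oplus\chi$. By Remark \ref{adapt} and Proposition \ref{lattice}, a conjugate of $\rho$ is a split deformation of $\rho_0$ to $A$. Now apply Proposition \ref{criterion} in case (S).
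\end{proof}

\end{document}
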